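\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\SM}{\mathbf{Sm}_k}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A Thom--Porteous formula for algebraic cobordism}}
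\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Thom--Porteous formula in algebraic cobordism, and hence in every oriented cohomology theory, for degeneracy loci which may be singular or non-reduced. If both coranks are at least $2$ and are not both equal to $2$, an explicit series in the Chern classes depends only on the degeneracy locus as a subscheme. It defines a fundamental class which extends that of local complete intersections and lifts that of connective $K$-theory. For maximal minors of size at least $2$ in codimension at least $3$ we show that no such series exists. With rational coefficients a formula exists in all cases.

\medskip
\noindent\textit{Key Words:} Algebraic cobordism, degeneracy loci, fundamental classes, Tor algebras.

\noindent\textit{Mathematics Subject Classification:} Primary 14C17, 14M12; Secondary 13D02, 19E15.
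\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to carry the Thom--Porteous formula from connective $K$-theory to algebraic cobordism. Let $h:E\to F$ be a morphism of vector bundles of ranks $e$ and $f$ on a smooth variety $X$. For $0\le r<\min(e,f)$ let $D_r(h)$ be the zero scheme of $\wedge^{r+1}h$. We call $(a,b)=(e-r,f-r)$ the \emph{corank}. The locus has the \emph{expected codimension} if it is empty or of pure codimension $ab$. In that case its Chow class is given by the formula of Thom, Porteous and Kempf--Laksov \cite[\S14.4]{Fu}, and the class of its structure sheaf by a formula of Buch \cite{Bu}. Hudson \cite{Hu} asked for such a formula in other oriented cohomology theories. He obtained one in connective $K$-theory $CK^*$, using the fundamental classes of Dai and Levine \cite{DL}. Determinantal versions followed in \cite{HIMN,An}.

For the universal theory, the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LM}, the difficulty lies in the left hand side of the formula. Fundamental classes are defined for l.c.i.\ schemes, and Levine showed that they do not extend functorially to all schemes \cite{Le}. Degeneracy loci are usually not l.c.i. The known formulas in cobordism therefore compute the class of an auxiliary variety built from $h$. This is done for Bott--Samelson resolutions in \cite{Hu}, for Damon--Kempf--Laksov resolutions and their vexillary analogues by Hudson and Matsumura \cite{HM1,HM2}, and for the Porteous resolution by Nakagawa and Naruse \cite[Theorem 5.11]{NN}. As far as we know, none of these classes has been shown to be an invariant of the locus. We build this requirement into the problem.

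\begin{definition}\label{def:TP}
A \emph{Thom--Porteous formula of type $(e,f,r)$} for an oriented cohomology theory $A^*$ is a power series $P$ over $A^*(k)$, in the Chern classes of two bundles of ranks $e$ and $f$, with the following properties. Whenever $X\in\SM$ and $D_r(h)$ has the expected codimension,
\begin{enumerate}
\item[(i)] $P(E,F)\in A^*(X)$ depends only on the closed subscheme $D_r(h)\subset X$;
\item[(ii)] $P(E,F)$ is the class of $D_r(h)$ if this scheme is smooth.
\end{enumerate}
\end{definition}

Any Chern class formula for any notion of fundamental class must satisfy (i) and (ii). Conversely, such a series defines a fundamental class and computes it.

Write $u\ominus v$ for the difference in the universal formal group law. Let $x_1,\dots,x_f$ be the Chern roots of $F$ and $y_1,\dots,y_e$ those of $E$. We set
\begin{equation}\label{eq:D}
\DD_{a,b}(E,F)=\sum_{I,J}\ \frac{\prod_{i\in I\text{ or }j\in J}(x_i\ominus y_j)}
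{\prod_{i\in I,\,i'\notin I}(x_i\ominus x_{i'})\ \prod_{j\in J,\,j'\notin J}(y_{j'}\ominus y_j)}\ ,
\end{equation}
where $I\subset\{1,\dots,f\}$ has $b$ elements and $J\subset\{1,\dots,e\}$ has $a$ elements. This is a power series in the Chern classes with coefficients in the Lazard ring.

\begin{theorem}[Thom--Porteous formula]\label{thm:main}
Let $a,b\ge2$ and $(a,b)\neq(2,2)$. Let $D=D_r(h)\subset X$ be a degeneracy locus of corank $(a,b)$ and of the expected codimension, with $X\in\SM$. Then the class
$$[D]_\Omega:=\DD_{a,b}(E,F)\in\Omega^{ab}(X)$$
depends only on the subscheme $D$. More precisely, if also $D=D_{r'}(h')$, with $h':E'\to F'$ of any corank $(a',b')$ and the expected codimension, then $\DD_{a',b'}(E',F')=\DD_{a,b}(E,F)$. Moreover:
\begin{enumerate}
\item[(1)] if $D$ is l.c.i., then $[D]_\Omega$ is the class defined by Levine and Morel;
\item[(2)] $g^*[D]_\Omega=[g^{-1}D]_\Omega$ for every $g:X'\to X$ in $\SM$ for which $g^{-1}D$ has the expected codimension;
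\item[(3)] the image of $[D]_\Omega$ in $CK^*(X)$ is the class of Dai and Levine.
\end{enumerate}
\end{theorem}

By universality, every oriented cohomology theory has a Thom--Porteous formula in these coranks. The independence of the presentation is not a formal matter, as part (2) of the next theorem shows.

\begin{theorem}\label{thm:rest}
Let $(a,b)=(e-r,f-r)$.
\begin{enumerate}
\item[(1)] If $r=0$ or $ab\le2$, then $\Omega^*$ has a Thom--Porteous formula of type $(e,f,r)$.
\item[(2)] If $r\ge1$, $\min(a,b)=1$ and $ab\ge3$, then $\Omega^*$ has no Thom--Porteous formula of type $(e,f,r)$.
\item[(3)] The theory $\Omega^*\otimes\QQ$ has a Thom--Porteous formula of every type.
\end{enumerate}
\end{theorem}

The two theorems settle the problem rationally, and they settle it integrally in every corank except $(2,2)$. For that corank and $r\ge1$ we have not been able to decide whether an integral formula exists. Our classes are attached to subschemes of $X$; we do not compare different embeddings of $D$, and we do not treat flagged loci.

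The proof has an algebraic and a geometric part. We show that at a point where $D$ is not l.c.i., the multiplication in the Tor algebra of $\cO_D$ determines the kernel and cokernel of $h$, up to a common twist and transposition. We then blow up the ideals of minors, as in the theory of complete collineations \cite{Va}, and remove the degeneracy by elementary transformations. Each transformation changes \eqref{eq:D} by a term involving only the kernel and cokernel. That term is computed as in Riemann--Roch without denominators \cite[\S15.3]{Fu}. The d\'ecalage functor of Deligne and Berthelot--Ogus lets us follow two presentations through this process at once.

Section 2 collects what we use about cobordism. Section 3 treats the series \eqref{eq:D} and the syzygies of degeneracy loci. Both theorems are proved in Section 4, and the statement on Tor algebras is proved in the appendix.

\paragraph*{Notations and conventions:}
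The field $k$ has characteristic $0$, and $\SM$ is the category of smooth quasi-projective $k$-schemes. Complexes are indexed homologically. We write $I_j(h)$ for the ideal of $j\times j$ minors of $h$ and $S_\lambda$ for the Schur functors. Pull-backs of bundles are usually left out of the notation.

\section{Algebraic cobordism and its Chern classes}

We recall some facts from \cite{LM}.

\paragraph*{Algebraic cobordism:}
The theory $\Omega^*$ has pull-backs and projective push-forwards. It satisfies the projection formula, transverse base change, homotopy invariance and the projective bundle formula. By the localization sequence, a class which vanishes off a smooth closed subvariety is pushed forward from that subvariety. If a section of a bundle $V$ has a zero scheme $Z$ of codimension $\rank V$, then $c_{\rm top}(V)$ is the class of the l.c.i.\ scheme $Z$ \cite[Lemma 6.6.7]{LM}.

\begin{lemma}\label{lem:inj}
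If $\pi:Y'\to Y$ is a composition of blow-ups with smooth nowhere dense centres, then $\pi^*$ is injective.
\end{lemma}

\begin{proof}
It suffices to treat one blow-up, with centre $i:Z\to Y$ and normal bundle $N$. By localization $\pi_*1=1+i_*\alpha$. Since $(i_*\alpha)^n=i_*(\alpha^nc_{\rm top}(N)^{n-1})$ vanishes for large $n$, the class $\pi_*1$ is a unit. Now use the projection formula.
\end{proof}

\paragraph*{The formal group law:}
The coefficient ring is the Lazard ring $\Laz$, a polynomial ring over $\ZZ$. First Chern classes of tensor products of line bundles are given by
$$u\oplus v=u+v+a_{11}uv+a_{12}(u^2v+uv^2)+\cdots.$$
We write $[n](t)$ for the $n$-fold formal sum and $\chi(t)=[-1](t)$, so that $u\ominus v=u\oplus\chi(v)$. The series $u\ominus v$ is $u-v$ times a unit. Let $\exp_\Omega$ be the exponential of the law. There is a natural ring isomorphism
\begin{equation}\label{eq:rational}
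\Omega^*(X)\otimes\QQ\simeq CH^*(X)\otimes\Laz_\QQ
\end{equation}
which sends $c_1(L)$ to $\exp_\Omega(c_1^{CH}(L))$ \cite[\S\S4.1, 4.5]{LM}. It sends the class of a smooth subvariety $i:Z\to X$ to $i_*\prod_j(\exp_\Omega(n_j)/n_j)$, where the $n_j$ are the Chern roots in $CH^*$ of the normal bundle.

\paragraph*{Computations with Chern roots:}
Let $\pi$ be the bundle of rank $a$ subbundles $S\subset E$. For a symmetric power series $\psi$ in $a$ variables one has the Gysin formula \cite{BE,CZZ,NN}
\begin{equation}\label{eq:gysin}
\pi_*\psi(S)=\sum_{|J|=a}\frac{\psi(y_j:j\in J)}{\prod_{j\in J,\,j'\notin J}(y_{j'}\ominus y_j)}\ .
\end{equation}
The right hand side is a symmetric power series in the $y_j$.

\section{The classical ingredients: resolutions and syzygies}

\subsection{The series $\DD_{a,b}$}

Let $\pi:\mathbb G\to X$ parametrize pairs of subbundles $S\subset E$ and $F_0\subset F$ of ranks $a$ and $r$. On $\mathbb G$ consider the bundle
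$$\mathcal H=\Hom(E,F)/\Hom(E/S,F_0).$$
A morphism $h$ gives a section of $\mathcal H$, which vanishes where $h(S)=0$ and $h(E)\subset F_0$. For the generic matrix the zero scheme is the Nash transform of the determinantal variety \cite{EG}.

\begin{lemma}\label{lem:D}
One has $\DD_{a,b}(E,F)=\pi_*c_{\rm top}(\mathcal H)$. Furthermore:
\begin{enumerate}
\item[(1)] if $r=0$, then $\DD_{a,b}(E,F)=c_{\rm top}(E^\vee\otimes F)$;
\item[(2)] $\DD_{a,b}(E\oplus V,F\oplus V)=\DD_{a,b}(E,F)$ for every bundle $V$;
\item[(3)] $\DD_{a,b}(E\otimes M,F\otimes M)=\DD_{a,b}(E,F)=\DD_{b,a}(F^\vee,E^\vee)$ for every line bundle $M$;
\item[(4)] if $h$ has rank at least $r$ everywhere and $D_r(h)$ has the expected codimension, then $D_r(h)$ is l.c.i.\ and $\DD_{a,b}(E,F)$ is its class; in particular $\DD_{a,b}(E,F)=0$ if $D_r(h)$ is empty;
\item[(5)] if $D_r(h)$ has the expected codimension, then $\DD_{a,b}(E,F)$ maps to $[D_r(h)]_{CK}$.
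\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:gysin} applied twice. Parts (1) and (3) can be read off from \eqref{eq:D}.

For (2) we may assume that $V$ is a line bundle, so we put $x_f=y_e$ in \eqref{eq:D}. The terms with $f\in I$ or $e\in J$ vanish. In the other terms all factors containing $x_f$ or $y_e$ cancel.

In (4), the restriction of $h$ to the scheme $D_r(h)$ has as kernel and image subbundles of ranks $a$ and $r$. So the zero scheme of the section of $\mathcal H$ maps isomorphically onto $D_r(h)$. Its codimension in $\mathbb G$ is $ab+ar+br=\rank\mathcal H$, and the claim follows.

For (5), consider first the tautological morphism on the total space of $\Hom(E,F)$. The zero scheme is then the total space of $\Hom(E/S,F_0)$. It resolves the degeneracy locus, which has rational singularities, so the claim holds by \cite[Lemma 2.2]{Hu}. Now pull back along the section $h$, and use the Thom--Porteous formula of \cite{Hu} on both spaces.
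\end{proof}

We write $\DD$ for $\DD_{a,b}$. By (3) we may transpose $h$, and \emph{from now on we assume $a\le b$}.

\subsection{Determinantal ideals and their Tor algebras}

Fix $s\ge0$, and let $K$ and $W$ be vector spaces of dimensions $s+a$ and $s+b$. Let $I$ be the ideal of minors of size $s+1$ in $R=\Sym(K\otimes W)$, and put
$$T(K,W)=\bigoplus_i T_i(K,W)=\Tor^R(R/I,k).$$
For fixed $s$ this graded algebra is a polynomial functor of $K$ and $W$. The grading of $R$ gives it a second, \emph{internal} grading. The ring $R/I$ is Cohen--Macaulay of codimension $ab$ \cite{BV}, so $ab$ is the top degree of $T$. Denote the equivariant minimal resolution of $I$ by
$$L_\bullet:\qquad\cdots\longrightarrow L_3\xrightarrow{\,d_3\,}L_2\xrightarrow{\,d_2\,}L_1,\qquad L_i=T_i\otimes R,$$
with $L_i$ in degree $i-1$. By Lascoux's theorem (\cite{La}, \cite[\S6.1]{We}),
\begin{align*}
T_1&=\wedge^{s+1}K\otimes\wedge^{s+1}W,\\
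T_2&=(\wedge^{s+2}K\otimes S_{(2,1^s)}W)\oplus(S_{(2,1^s)}K\otimes\wedge^{s+2}W),\\
T_3&=(\wedge^{s+3}K\otimes S_{(3,1^s)}W)\oplus(S_{(2,1^{s+1})}K\otimes S_{(2,1^{s+1})}W)\oplus(S_{(3,1^s)}K\otimes\wedge^{s+3}W).
\end{align*}
In particular $d_2$ and $d_3$ have linear entries. We write $T_2^\circ$ for the first summand of $T_2$. For $s\ge1$, the space $T_4$ is the sum of a part of internal degree $s+4$ and of
$$\Theta=S_{(2^{s+2})}K\otimes S_{(2^{s+2})}W,$$
which has internal degree $2s+4$. For $a=1$ one has the Eagon--Northcott complex. All its differentials $d_i$ with $i\ge2$ are linear, and
\begin{equation}\label{eq:EN}
T_i=\Sym^{i-1}K\otimes\det K\otimes\wedge^{s+i}W .
\end{equation}

A \emph{Segre isomorphism} $g:K\otimes W\to K'\otimes W'$ is a tensor product of two isomorphisms, possibly composed with the exchange of the factors if $a=b$. It induces an isomorphism $T(g)$ of Tor algebras, compatible with $d_2$ and $d_3$.

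\begin{proposition}[see the appendix]\label{prop:rigid}
Assume that the ground field is algebraically closed and that $a\ge2$, $b\ge3$, $s\ge1$. Let $T(K',W')$ be the algebra with parameters $1\le a'\le b'$ and $s'\ge0$. Let $\varphi:T(K,W)\to T(K',W')$ be an algebra isomorphism preserving the homological degree. Then $(a',b',s')=(a,b,s)$, and there are a Segre isomorphism $g$ and a scalar $u\ne0$ such that
\begin{equation}\label{eq:linear}
\varphi=u\,T(g)\quad\text{on }\ T_1\oplus T_2^\circ .
\end{equation}
\end{proposition}

\subsection{The complex attached to a morphism}

Let $h:E\to F$ be any morphism on $Y\in\SM$. It is a section of the total space of $\Hom(E,F)$. Let $\cI(h)$ be the derived pull-back along this section of the ideal sheaf of the universal degeneracy locus, and put
$$\cJ(h)=\tau_{\le1}\cI(h).$$
If $D_r(h)$ has the expected codimension, the section is Tor-independent of the universal locus \cite[\S3]{BV}. In that case $\cI(h)=\cJ(h)$ is the ideal sheaf of $D_r(h)$.

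The \emph{defect} of $h$ at a geometric point $y$ is $s(y)=r-\rank h(y)$. Near a point of defect $s\ge0$ we can write $h={\rm id}\oplus h_0$, where $h_0$ is a morphism between trivial bundles of ranks $s+a$ and $s+b$ and vanishes at the point. We call this a \emph{local model}. The slice ${\rm id}\oplus\Hom(\cO^{s+a},\cO^{s+b})$ meets the universal locus in the expected codimension. Hence $\cI(h)\simeq\cI(h_0)$ is represented by $L_\bullet(h_0)$, the complex $L_\bullet$ evaluated at $h_0$. Put $K_y=\ker h(y)$ and $W_y=(\operatorname{coker}h(y))^\vee$. We obtain
\begin{equation}\label{eq:fibre}
H_{i-1}\big(\cI(h)\otimes^Lk(y)\big)\simeq T_i(K_y,W_y).
\end{equation}

This isomorphism does not depend on the local model. Indeed, let $V$ be the image of $h(y)$. Two splittings of $h(y)$ differ by an element of the unipotent group $\Hom(V,K_y)\times\Hom(W_y^\vee,V)$. The torus which scales $V$ fixes the slice pointwise, so it acts trivially on the left hand side of \eqref{eq:fibre}. It acts with non-zero weights on both factors of the unipotent group, which must therefore act trivially too.

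Suppose that $h$ has constant defect $s\ge0$ along a smooth subvariety, with kernel $K$ and cokernel $C=W^\vee$ there. Then \eqref{eq:fibre} identifies the homology sheaves of the derived restriction of $\cI(h)$ with the bundles $T_i(K,W)$. For $i=1,2$ one may replace $\cI(h)$ by $\cJ(h)$ in all these statements.

\begin{remark}\label{rem:defect}
Let $ab>1$. The dimension of $H_0(\cJ(h)\otimes^Lk(y))$ is $1$ if $s(y)<0$, and it is $\binom{s+a}{a-1}\binom{s+b}{b-1}$ if $s=s(y)\ge0$. The latter number equals $ab$ for $s=0$ and increases strictly with $s$. Thus $\cJ(h)$ determines the points of non-negative defect and the defect at each of them. Also, a locus of the expected codimension is l.c.i.\ if and only if there is no point of positive defect.
\end{remark}

\section{Extension to algebraic cobordism}

\subsection{Elementary transformations}

Let $i:B\to Y$ be a smooth connected divisor along which $h$ has constant defect $s\ge0$. Let $K$ and $C$ be the kernel and cokernel of $h|_B$. Define a vector bundle $E^+$ by
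$$E\subset E^+\subset E(B),\qquad E^+/E=K\otimes\cO_B(B).$$
Then $h$ extends to a morphism $h^+:E^+\to F$. If $t$ is a local equation of $B$, a local model has the form
$$h={\rm id}\oplus t\,h_1,\qquad h^+={\rm id}\oplus h_1 .$$
Let $p:\PP=\PP(N_B\oplus\cO)\to B$ be the projective completion of the normal bundle. We view $B$ as the divisor in $\PP$ given by the zero section $z$, and set
$$\gamma(K,C)=p_*\big(\DD(K,C)-\DD(K\otimes\cO_\PP(B),C)\big)\in\Omega^*(B).$$

\begin{lemma}\label{lem:difference}
One has $\DD(E,F)-\DD(E^+,F)=i_*\gamma(K,C)$. The class $\gamma(K,C)$ does not change if $K$ and $C$ are twisted by the same line bundle. If $a=b$ it equals $\gamma(C^\vee,K^\vee)$. If $s=0$ it depends only on the bundle $K\otimes C^\vee$.
\end{lemma}

\begin{proof}
Let $\widetilde Y$ be the blow-up of $Y\times\mathbb A^1$ along $B\times\{0\}$. It contains $B\times\mathbb A^1$ as a smooth divisor. This divisor meets both $Y\times\{1\}$ and the exceptional divisor $\PP$ transversally in $B$. Let $\widetilde E^+$ be the transformation of $E$ along $B\times\mathbb A^1$ defined by $K$. The class $\DD(E,F)-\DD(\widetilde E^+,F)$ vanishes off this divisor. It is therefore pushed forward from some $\alpha\in\Omega^*(B\times\mathbb A^1)=\Omega^*(B)$. Restriction to $Y\times\{1\}$ gives $\DD(E,F)-\DD(E^+,F)=i_*\alpha$.

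Let $V$ be the image of $h|_B$. On $\PP$, the bundles $E$, $\widetilde E^+$ and $F$ have the Chern classes of $K\oplus V$, $(K\otimes\cO_\PP(B))\oplus V$ and $C\oplus V$. By Lemma \ref{lem:D}(2), restriction to $\PP$ gives
$$z_*\alpha=\DD(K,C)-\DD(K\otimes\cO_\PP(B),C).$$
Applying $p_*$ we get $\alpha=\gamma(K,C)$. The other assertions follow from Lemma \ref{lem:D}(1) and (3).
\end{proof}

Next we recover $\cJ(h^+)$ from $\cJ(h)$. For a complex $M$ of torsion-free sheaves put
$$(\eta M)_n=\{m\in M_n(nB)\ |\ dm\in M_{n-1}((n-1)B)\}.$$
This induces a functor $L\eta$ on the derived category, which commutes with truncations \cite[\S6]{BMS}. It preserves finite direct sums and contractible complexes. If the differential of $M$ is divisible by $t$, then $\eta M$ is locally the complex $(M,d/t)$.

\begin{lemma}\label{lem:eta}
There is an isomorphism
$$L\eta\,\cJ(h)\simeq\cJ(h^+)\otimes\cO(-(s+1)B)$$
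which is the identity off $B$. Near each point of $B$ there is a local model in which it is induced by the identity of $L_3(h_1)\to L_2(h_1)\to L_1(h_1)$. If $a=1$, there is such an isomorphism with $\cI$ in place of $\cJ$.
\end{lemma}

\begin{proof}
Represent $\cI(h)$ by a bounded complex $M$ of vector bundles in non-negative degrees. Near a point of $B$, it is the sum of a contractible complex and $L_\bullet(th_1)$. The differential of $L_\bullet(th_1)$ is divisible by $t$, so $\eta M$ is a complex of vector bundles. Since $d_2$ and $d_3$ are linear, the first three terms of $\eta L_\bullet(th_1)$ form the complex $L_3(h_1)\to L_2(h_1)\to L_1(h_1)$.

Suppose first that $D_r(h^+)$ has the expected codimension. Then $H_1(\eta M)=0$, and the augmentation $M_0\to\cO$ identifies $H_0(\eta M)$ with the ideal
$$I_{r+1}(h)=I_{r+1}(h^+)\cdot\cO(-(s+1)B).$$
This gives a morphism $\theta:\eta M\to\cI(h^+)\otimes\cO(-(s+1)B)$, whose fibre has no homology in degrees $\le1$. In a local model $\theta$ lifts to a chain map which is the identity on the first three terms. If $a=1$, all differentials are linear and $\theta$ is an isomorphism.

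In general, consider on the total space of $\Hom(E^+,F)$ the composition $\hat h$ of $E\to E^+$ with the tautological morphism. Over $B$ the kernel of $\hat h$ contains $K$. Remove the closed subset over $B$ where it is larger, and call the result $U$. On $U$ the transform $\hat h^+$ is the tautological morphism, so the first case applies. It gives a complex $\hat M$ and a morphism $\hat\theta$. The morphism $h^+$ is a section $\sigma:Y\to U$ with $\sigma^*\hat h=h$. The local description shows that the natural map $\sigma^*\eta\hat M\to\eta\,\sigma^*\hat M$ is an isomorphism. The fibre of $L\sigma^*\hat\theta$ still has no homology in degrees $\le1$. So $\tau_{\le1}L\sigma^*\hat\theta$ is the required isomorphism, with the local models pulled back from $U$. For $a=1$ no truncation is needed.
\end{proof}

\subsection{Thom--Porteous formula for $\Omega^*$}

In this subsection $a\ge2$ and $b\ge3$. We consider two morphisms $h:E\to F$ and $h':E'\to F'$ on $Y$ with the same corank $(a,b)$. The ranks $r$ and $r'$ may differ.

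\begin{definition}
An isomorphism $\varphi:\cJ(h)\to\cJ(h')$ is \emph{linear} if, at every geometric point of positive defect, the map it induces through \eqref{eq:fibre} has the form \eqref{eq:linear}.
\end{definition}

Linear isomorphisms can be pulled back, by derived pull-back followed by truncation. In the next two lemmas $\varphi$ is linear and $B$ is a divisor as above for $h$. By Remark \ref{rem:defect}, $h'$ has the same constant defect $s$ along $B$.

\begin{lemma}\label{lem:gamma}
$\gamma(K,C)=\gamma(K',C')$.
\end{lemma}

\begin{proof}
If $s=0$, then $\varphi$ gives an isomorphism between the bundles $T_1=K\otimes C^\vee$ and $T'_1=K'\otimes C'^\vee$. So Lemma \ref{lem:difference} applies.

Let $s\ge1$. We first note that the pair $(g,u)$ in \eqref{eq:linear} is unique. Suppose that $u\,T(g)$ is the identity on $T_1\oplus T_2^\circ$. Both tensor factors of $T_1$ have dimension greater than $1$. Hence $g$ does not exchange the factors, and it is a scalar $\lambda$. Then $u\lambda^{s+1}=u\lambda^{s+2}=1$, so $u=\lambda=1$.

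Now consider the morphism from the $B$-scheme of pairs $(g,u)$ to the vector bundle $\Hom(T_1\oplus T_2^\circ,\,T_1'\oplus T_2')$. Locally on $B$ it is an orbit map with trivial stabilizer, so it is an immersion. The section defined by $\varphi$ lies pointwise in its image, and $B$ is reduced. Hence there is a global Segre isomorphism $K\otimes W\to K'\otimes W'$. Its two factors exist locally and are unique up to reciprocal units. So for some line bundle $M$, the pair $(K',C')$ is isomorphic to $(K\otimes M,C\otimes M)$, or else $a=b$ and it is isomorphic to $(C^\vee\otimes M,K^\vee\otimes M)$. We conclude by Lemma \ref{lem:difference}.
\end{proof}

\begin{lemma}\label{lem:persist}
The isomorphism $\varphi^+:\cJ(h^+)\to\cJ(h'^+)$ obtained from $L\eta\,\varphi$ and Lemma \ref{lem:eta} is linear.
\end{lemma}

\begin{proof}
Off $B$ nothing changes. Let $y$ be a geometric point of $B$ at which $h^+$ has defect $s^+\ge1$. Then $s\ge s^+\ge1$. Take local models for $h$ and $h'$ as in Lemma \ref{lem:eta}, on an affine neighbourhood of $y$. There $\varphi$ lifts to maps $\varphi_j:L_j\to L'_j$, for $j=1,2,3$, which commute with the differentials evaluated at $th_1$ and $th'_1$. After division by $t$, the same maps commute with the differentials evaluated at $h_1$ and $h_1'$, and they represent $\varphi^+$.

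Now take fibres at $y$. By hypothesis $\varphi_1=u\,T_1(g)$, and $\varphi_2=u\,T_2(g)$ on $T_2^\circ$. View $v=h_1(y)$ and $v'=h'_1(y)$ as linear forms on $K\otimes W$ and $K'\otimes W'$. The relation $d_2(v')\varphi_2=\varphi_1d_2(v)$ shows that $d_2(v'\circ g-v)$ vanishes on $T_2^\circ$. The map
$$(K\otimes W)^\vee\longrightarrow\Hom(T_2^\circ,T_1)$$
given by $d_2$ is equivariant. It is non-zero because the resolution is minimal, and so it is injective. Therefore $v=v'\circ g$.

Let $K^+\subset K$ and $W^+\subset W$ be the two kernels of the bilinear form $v$, and define $K'^+$ and $W'^+$ from $v'$. Then $g$ restricts to a Segre isomorphism $g^+:K^+\otimes W^+\to K'^+\otimes W'^+$. By \eqref{eq:fibre}, the homology of $L_\bullet(v)$ at $L_j$ is $T_j(K^+,W^+)$, formed with the parameter $s^+$. On it $T_j(g)$ induces $T_j(g^+)$. Thus $\varphi^+=u\,T(g^+)$ on $T_1(K^+,W^+)$, and also on every class which is represented by a cycle in $T_2^\circ(K,W)$.

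It remains to see that all of $T_2^\circ(K^+,W^+)$ is represented by such cycles. Choose a complement of $W^+$ in $W$. Then $GL(W^+)$ acts on the complex $L_\bullet(v)$. The representation $T_2^\circ(K^+,W^+)$ is isotypic of type $S_{(2,1^{s^+})}W^+$. The second summand of $T_2(K,W)$ contains only exterior powers of $W^+$. Hence the isotypic component of that type in $T_2(K,W)$ lies in $T_2^\circ(K,W)$, as required.
\end{proof}

\begin{proposition}\label{prop:induction}
Suppose that $h$ has negative defect on a dense open subset of $Y$, and that there is a linear isomorphism $\cJ(h)\simeq\cJ(h')$. Then $\DD(E,F)=\DD(E',F')$.
\end{proposition}

\begin{proof}
We use induction on the maximal defect $s$ of $h$. If $s<0$, both classes vanish by Remark \ref{rem:defect} and Lemma \ref{lem:D}(4).

Let $s\ge0$. By Hironaka's principalization theorem and Lemma \ref{lem:inj}, we may assume that
$$I_{r-s+1}(h)=\cO\Big(-\sum_j m_jB_j\Big),$$
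where the $B_j$ are smooth connected divisors. If $m_j>0$, then $h$ has constant defect $s$ along $B_j$, and we transform both morphisms along $B_j$. By Lemmas \ref{lem:difference} and \ref{lem:gamma},
$$\DD(E,F)-\DD(E',F')=\DD(E^+,F)-\DD(E'^+,F').$$
By Lemma \ref{lem:persist}, the new morphisms satisfy the hypotheses of the proposition. The local models show that $h^+$ has defect at most $s$ everywhere, and that $I_{r-s+1}(h^+)$ has the same form with $m_j$ lowered by $1$. After $\sum m_j$ steps this ideal is trivial. The maximal defect is then less than $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $D$ is not empty, that $a\le b$ and that $a'\le b'$. Then $a'b'=ab\ge6$. If $D$ is l.c.i., both series give its class, by Remark \ref{rem:defect} and Lemma \ref{lem:D}(4). This also proves (1).

Otherwise $h$ has points of positive defect. At each such geometric point $y$, Tor-independence gives isomorphisms of algebras
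$$T(K_y,W_y)\simeq\Tor^{\cO_X}(\cO_D,k(y))\simeq T(K'_y,W'_y).$$
By Proposition \ref{prop:rigid} we get $(a',b')=(a,b)$. Both $\cJ(h)$ and $\cJ(h')$ are the ideal sheaf of $D$, and the same proposition shows that the identity of this sheaf is a linear isomorphism. Proposition \ref{prop:induction} now gives the equality of the two classes.

Part (2) holds because $g^{-1}D=D_r(g^*h)$, and (3) is Lemma \ref{lem:D}(5).
\end{proof}

\begin{remark}
For a fixed corank with $a\neq b$, the argument does not use the symmetry of $\DD$ under transposition. It therefore also applies to the push-forward of $c_{\rm top}(S^\vee\otimes F)$ from the Grassmann bundle of $E$. So for $a,b\ge2$ and $a\ne b$, the series of the Porteous resolution is also a Thom--Porteous formula in the sense of Definition \ref{def:TP}.
\end{remark}

\subsection{The remaining coranks}

\begin{proof}[Proof of Theorem \ref{thm:rest}(1)]
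For $r=0$ take $c_{\rm top}(E^\vee\otimes F)$. Put $\delta=\det F\otimes\det E^\vee$. In corank $(1,1)$ take $c_1(\delta)=c_1(\cO(D))$.

In corank $(1,2)$ take $\DD$. Put $E_1=E\otimes\delta^\vee$ and $F_1=F\otimes\delta^\vee$. The Hilbert--Burch resolution shows that $[F_1]-[E_1]\in K^0(X)$ is the class of the ideal sheaf of $D$. Given a second presentation, the bundles $F_1\oplus E_1'$ and $F_1'\oplus E_1$ therefore have the same Chern classes. By Lemma \ref{lem:D},
$$\DD(E,F)=\DD(E_1\oplus E_1',F_1\oplus E_1')=\DD(E_1\oplus E_1',F_1'\oplus E_1)=\DD(E',F').$$
Condition (ii) follows from Remark \ref{rem:defect} and Lemma \ref{lem:D}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}(2)]
Suppose that there is a formula in corank $(1,b)$ for some $r\ge1$. Evaluating it on $(E\oplus\cO^{r-1},F\oplus\cO^{r-1})$ gives a formula $P$ of type $(2,b+1,1)$. We show that $b\le2$.

First we determine $P$ up to a multiple of $c_{\rm top}(E^\vee\otimes F)$. Consider the symmetric power series
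$$P_0=\frac{\prod_i(x_i\ominus y_1)}{y_2\ominus y_1}+\frac{\prod_i(x_i\ominus y_2)}{y_1\ominus y_2}\ .$$
For $x_{b+1}=y_2$ it becomes $\prod_{i\le b}(x_i\ominus y_1)$. The same is true of $P$. To see this, let $M,M_0,\dots,M_b$ be the hyperplane bundles on a product of large projective spaces. On the total space of $\Hom(M_0,M_1\oplus\dots\oplus M_b)$, apply (ii) to the sum of ${\rm id}_M$ and the tautological morphism. By symmetry, $P-P_0$ is divisible by each of the prime elements $x_i-y_j$ of $\Laz[[x,y]]$. Hence it is a multiple of $c_{\rm top}(E^\vee\otimes F)$.

Next we construct a subscheme with several presentations. Let $Y$ be the complement of the zero section in the line bundle $\cO(b)$ on $\PP^2$. Let $L$ be the pull-back of $\cO(1)$ to $Y$ and put $t=c_1(L)$. Then $L^b$ is trivial, and localization gives
$$\Omega^*(Y)=\Laz[t]/(t^3,[b](t)).$$
Let $N=\bigoplus_{i\in\ZZ/b}L^i$, and let $p:X=\PP(N\oplus\cO)\to Y$ be the bundle of lines. The coordinates $w_i\in H^0(X,L^i(1))$, for $i\in\ZZ/b$, cut out the zero section $z:Y\to X$. For $j\in\ZZ$ define
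$$h_j:\ E=\cO\oplus L\longrightarrow F_j=\bigoplus_{i=j}^{j+b}L^i(1)$$
as the transpose of the matrix
$$\begin{pmatrix}w_j&w_{j+1}&\cdots&w_{j+b-1}&0\\0&w_j&\cdots&w_{j+b-2}&w_{j+b-1}\end{pmatrix}.$$
This matrix has rank $2$ unless all $w_i$ vanish, so the codimension is the expected one. By \eqref{eq:EN}, its $\binom{b+1}2$ minors are linearly independent quadrics in the $w_i$. They therefore generate the square of the ideal of $z(Y)$. Thus the subscheme $D_1(h_j)$ does not depend on $j$.

We have $c_{\rm top}(N(1))=z_*1$, and $z^*\cO(1)$ is trivial. So $c_{\rm top}(N(1))^2=z_*c_{\rm top}(N)$, which is zero because $N$ has a trivial summand. This square divides $c_{\rm top}(E^\vee\otimes F_j)$. Hence $P$ and $P_0$ agree on $(E,F_j)$. With $\xi=c_1(\cO(1))$ we find
$$P(E,F_j)=c_{\rm top}(N(1))\cdot\left(\frac{\xi\oplus[j+b](t)}{t}+\frac{\xi\oplus[j-1](t)}{\chi(t)}\right),$$
where the bracket is a power series in $\xi$ and $t$. Consequently
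$$p_*P(E,F_j)=\frac{[j+b](t)}t+\frac{[j-1](t)}{\chi(t)}\ .$$
The series $[b+2](t)-[b](t)-[2](t)$ is divisible by $t\cdot[b](t)$. Moreover
$$[2](t)=2t+a_{11}t^2+2a_{12}t^3+\cdots,\qquad \chi(t)=-t+a_{11}t^2-a_{11}^2t^3+\cdots.$$
Condition (i) now gives, in $\Omega^*(Y)$,
$$0=p_*P(E,F_2)-p_*P(E,F_0)=\frac{[2](t)}t+\frac t{\chi(t)}-1=2a_{12}t^2 .$$
Since $[b](t)=bt+\cdots$ and $\Laz$ is torsion-free, $b$ divides $2a_{12}$ in $\Laz$. The formal group law $(u+v)/(1+uv)$ over $\ZZ$ has $a_{12}=-1$. Hence $b$ divides $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}(3)]
Only the coranks $(1,b)$ with $b\ge3$ and $(2,2)$ remain. We use the identification \eqref{eq:rational}. In this proof Chern roots and Chern characters are taken in $CH^*\otimes\QQ$.

\emph{Corank $(1,b)$.} We show that $\DD$ is a formula; (ii) is already known. For (i) we repeat the proof of Proposition \ref{prop:induction} with an arbitrary isomorphism $\cI(h)\simeq\cI(h')$ in place of a linear one. Such an isomorphism passes to the transforms by the last part of Lemma \ref{lem:eta}. So we only need the rational analogue of Lemma \ref{lem:gamma}, given isomorphisms of bundles $T_i(K,W)\simeq T_i(K',W')$ on $B$ for all $i$.

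For a bundle $V$ put $\mu(V)=c_1(V)/\rank V$ and $\overline{\ch}(V)=e^{-\mu(V)}\ch(V)$. By \eqref{eq:EN},
\begin{gather*}
\mu(T_b)=(s+b)(\mu(K)-\mu(C)),\\
\overline{\ch}(T_b)=\overline{\ch}(\Sym^{b-1}K),\qquad
\overline{\ch}(T_{b-1})=\overline{\ch}(\Sym^{b-2}K)\,\overline{\ch}(C).
\end{gather*}
A symmetric power is a polynomial with positive coefficients in the Adams operations. Hence $\overline{\ch}_n(\Sym^{b-1}K)$ is a positive multiple of $\overline{\ch}_n(K)$ plus a polynomial in the components of lower degree. It follows in turn that
$$\overline{\ch}(K)=\overline{\ch}(K'),\qquad \overline{\ch}(C)=\overline{\ch}(C'),\qquad \mu(K')-\mu(K)=\mu(C')-\mu(C).$$
So the Chern classes of $(K',C')$ arise from those of $(K,C)$ by adding one rational divisor class to all Chern roots. Under \eqref{eq:rational}, the series \eqref{eq:D} involves only differences of these roots. Therefore $\gamma(K,C)=\gamma(K',C')$ rationally.

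\emph{Corank $(2,2)$.} Here we use a different series. Put $\tau=c_1(F)-c_1(E)$ and $\kappa_n=\ch_n(\cO_D)$. The resolution of Gulliksen and Neg\aa rd \cite{GN} expresses each $\kappa_n$ as a universal polynomial in the Chern classes of $E$ and $F$. It also gives
$$\mathcal Ext^4(\cO_D,\cO_X)\simeq(\det F\otimes\det E^\vee)^{\otimes2}|_D .$$
So the action of $\tau$ on $CH_*(D)\otimes\QQ$ depends only on $D$. Each $\kappa_n$ is pushed forward from $D$. Hence every product $\tau^m\kappa_4^l\kappa_n$ depends only on $D$.

If $D$ is smooth, its normal bundle is $K^\vee\otimes C$ with $K$ and $C$ of rank $2$. Its Chern roots $n_1,\dots,n_4$ have the form $\tau/2\pm p$ and $\tau/2\pm q$. Treat $\tau,p,q$ as indeterminates. The symmetric polynomials in the $n_j$ lie in the polynomial ring $\QQ[\tau,\sigma,\epsilon]$, where $\sigma=p^2+q^2$ and $\epsilon=\prod n_j$. Let $\rho_n$ be the part of degree $n$ of $\prod(1-e^{-n_j})/n_j$. Setting $\tau=q=0$ shows that
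$$\rho_{2n}\equiv\frac{2\sigma^n}{(2n+2)!}\pmod{\tau,\epsilon}.$$
So the elements $\tau^m\epsilon^l\rho_{2n}$ form a basis of $\QQ[\tau,\sigma,\epsilon]$, and we can write
$$\prod_j\frac{\exp_\Omega(n_j)}{n_j}=\sum_{m,l,n} c_{mln}\,\tau^m\epsilon^l\rho_{2n},\qquad c_{mln}\in\Laz_\QQ .$$
Define $P=\sum c_{mln}\,\tau^m\kappa_4^l\kappa_{2n+4}$. It satisfies (i) by the previous paragraph. If $i:D\to X$ is the inclusion of a smooth locus, Grothendieck--Riemann--Roch gives $\kappa_{n+4}=i_*\rho_n$, and $i^*\kappa_4=\epsilon$. Thus $P=i_*\prod(\exp_\Omega(n_j)/n_j)$, which is (ii).
\end{proof}

\section{Appendix: Tor algebras of determinantal ideals}

We prove Proposition \ref{prop:rigid}. The ground field is algebraically closed, $a\ge2$ and $s\ge1$. Write $T=T(K,W)$.

Let $G$ be the product of the Grassmannians of quotients of dimension $s+2$ of $K$ and of $W$. Its dimension is $(s+2)(a+b-4)$. Let $K_0$ and $W_0$ be the tautological quotient bundles, and put $\cL=\det K_0\otimes\det W_0$. By the Borel--Weil theorem,
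$$H^0(G,\cL)=V:=\wedge^{s+2}K\otimes\wedge^{s+2}W,\qquad H^0(G,\cL^2)=\Theta .$$
The bundle $\cL^2$ embeds $G$ in $\PP(\Theta^\vee)$ as the unique closed orbit of $GL(K)\times GL(W)$.

By functoriality there is a surjection of algebras $T\otimes\cO_G\to\cT=T(K_0,W_0)$. Writing $\ad$ for traceless endomorphisms, we have
\begin{gather*}
\cT_1=K_0^\vee\otimes W_0^\vee\otimes\cL,\qquad
\cT_2=(\ad W_0\oplus\ad K_0)\otimes\cL,\\
\cT_3=K_0\otimes W_0\otimes\cL,\qquad \cT_4=\cL^2 .
\end{gather*}
For $i=1,2$ the map $T_i\to H^0(G,\cT_i)$ is injective, because it is non-zero on each irreducible summand. It sends $T_2^\circ$ to sections of $\ad W_0\otimes\cL$.

The submaximal minors of a generic square matrix define a Gorenstein ring \cite{GN}. The Tor algebra of a Gorenstein ring satisfies Poincar\'e duality \cite{AG}. Hence the products $\cT_i\otimes\cT_{4-i}\to\cT_4$ are perfect pairings. By internal degree, $T_1T_3$ and $T_2T_2$ lie in $\Theta$. Since $\Theta$ is irreducible and the products are non-zero, we get $T_1T_3=\Theta$.

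\begin{lemma}\label{lem:rank}
For $0\neq q\in\Theta^\vee$, the bilinear form $(x,x')\mapsto q(xx')$ on $T_1\times T_3$ has rank at least $(s+2)^2$. Equality holds if and only if $[q]\in G$.
\end{lemma}

\begin{proof}
At a point $y\in G$ the form has rank $(s+2)^2$. Its kernels are $N_1$ and $N_3$, where $N_i=\ker(T_i\to\cT_i(y))$. Let $Z\subset\PP(\Theta^\vee)$ be the locus where the rank is at most $(s+2)^2$. Each component of $Z$ is invariant under the group, so it contains $G$. It is therefore enough to show that the tangent space of $Z$ at $y$ has dimension at most $\dim G$. Tangent vectors to $Z$ at $y$ annihilate $N_1N_3$. We shall prove that $N_1N_3$ contains all sections in $\Theta$ which vanish to order at least $2$ at $y$.

Split the two quotients at $y$, writing $K=K_0\oplus K_1$ and $W=W_0\oplus W_1$. Grade all spaces by the total degree in $K_1$ and $W_1$. Then $N_i$ is the part of $T_i$ of positive degree. On the chart $\Hom(K_1,K_0)\times\Hom(W_1,W_0)$ of $G$, this grading is the degree of polynomials. The piece $V_j$ is spanned by products of a minor of the first matrix and a minor of the second, of total size $j$. Laplace expansion gives $V_0V_j\subset V_1V_{j-1}$ for $j\ge2$. As $\Theta=V\cdot V$, it follows that
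$$\Theta_{\ge2}=V_{\ge1}\cdot V_{\ge1}.$$

For $v\in K$, $w\in W$ and $p'\in V$, let $(v\otimes w)*p'$ be the projection of $v\otimes w\otimes p'$ to the middle summand of $T_3$. There is a constant $c\neq0$ such that, for all $x\in T_1$,
\begin{equation}\label{eq:product}
x\cdot\big((v\otimes w)*p'\big)=c\,\big((v\otimes w)\wedge x\big)\cdot p'\quad\text{in }\Theta .
\end{equation}
Indeed, this can be checked at each point of $G$, that is, for spaces of dimension $s+2$. There both sides are non-zero equivariant pairings of the irreducible representations $T_1$ and $T_3$, so Schur's lemma applies.

Let $p,p'\in V_{\ge1}$, with $p$ of degree $j_1$ in $K_1$ and $j_2$ in $W_1$. All the elements $(v\otimes w)*p'$ lie in $N_3$. Choose bases $v_\alpha$ of $K$ and $w_\beta$ of $W$ adapted to the splittings. Let $p_{\alpha\beta}\in T_1$ be the contraction of $p$ with the dual basis vectors. We apply \eqref{eq:product} with $x=p_{\alpha\beta}$, $v=v_\alpha$, $w=w_\beta$, and sum.

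If $j_1+j_2\le2$, we sum over the basis vectors of $K_0$ and $W_0$. These $p_{\alpha\beta}$ lie in $N_1$, and the sum is $c(s+2-j_1)(s+2-j_2)\,pp'$. If $j_1+j_2\ge3$, then all $p_{\alpha\beta}$ lie in $N_1$. We sum over all basis vectors and get $c(s+2)^2pp'$. In both cases the coefficient is non-zero, so $pp'\in N_1N_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Comparing top degrees gives $a'b'=ab$. Since $\dim T_1>ab$, we have $s'\ge1$. If $a'=1$, then $T'_1T'_3\subset\Theta'=0$, which is impossible. So $a'\ge2$, and Lemma \ref{lem:rank} applies to both algebras.

The isomorphism $\varphi$ maps $\Theta=T_1T_3$ onto $\Theta'$. By the lemma $s'=s$, and $\varphi$ induces an isomorphism $\psi:G\to G'$. Comparing dimensions gives $a'+b'=a+b$, and so $(a',b')=(a,b)$. The fibres $\cT_1(y)$ and $\cT_2(y)$ are the quotients of $T_1$ and $T_2$ by the kernels of the forms which $y$ defines on $T_1\times T_3$ and $T_2\times T_2$. Hence, for $i=1,2$, the map $\varphi$ on $T_i$ is induced by an isomorphism $\cT_i\simeq\psi^*\cT_i'$.

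An isomorphism between products of two Grassmannians preserves or exchanges the two projections, since they correspond to the extremal rays of the nef cone. An exchange is possible only if $a=b$. By Chow's theorem \cite{Ch}, an automorphism of a Grassmannian is induced by a linear map, or else the ambient dimension is $2(s+2)$ and it is a duality. Dualities cannot occur in $\psi$. Indeed, let $Q$ and $S$ be the tautological quotient and subbundle of one factor. The restriction of $\cT_1$ to that factor is a sum of copies of $Q^\vee\otimes\det Q$. A duality turns this into a sum of copies of $S\otimes\det Q$, and $\Hom(Q^\vee,S)=0$ by Bott's theorem. Thus $\psi$ comes from a Segre isomorphism. Composing with its inverse, we may assume that $T'=T$ and that $\psi$ is the identity.

Irreducible homogeneous bundles on Grassmannians have only scalar endomorphisms \cite{Ra}. If $a\ge3$, it follows that $\varphi$ acts on $\cT_1$ by a scalar. If $a=2$, then $K_0=K$, and $\varphi$ acts on $\cT_1$ through an automorphism of $\wedge^{s+1}K$. As $\dim K=s+2$, this automorphism comes from an element of $GL(K)$, and that group acts trivially on $G$. After one more composition, we may therefore assume in all cases that $\varphi$ is a scalar $u_1\neq0$ on $T_1$.

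The same fact about endomorphisms gives $\operatorname{End}(\ad W_0)=k$ and $H^0(\ad W_0)=0$ on the Grassmannian of $W$. Here we use $b\ge3$, which ensures that this Grassmannian is not a point. By the K\"unneth formula $\Hom(\ad W_0,\ad K_0)=0$ on $G$. So $\varphi$ acts on $T_2^\circ$ by a scalar $u_2\neq0$. Let $g$ be multiplication by $\lambda=u_2/u_1$ and put $u=u_1\lambda^{-s-1}$. Then \eqref{eq:linear} holds.
\end{proof}

\end{document}
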